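# Long memory or structural change? The detection boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Level shifts and trends can imitate long memory. We determine how much memory is needed before the two can be told apart. For Gaussian series with time-varying dynamics, a rough trend and $K$ level shifts of arbitrary size, we find the minimax detection rate up to constants. If the short-memory coefficients decay like $j^{-1-\beta}$, then up to order $n^{\beta/(2\beta+1)}$ shifts cost nothing, and this threshold is sharp. We also treat the classical problem of breaks against stationary long memory, which has a different boundary with two phase transitions. A simple sign test with a standard normal null limit is optimal for the first problem up to a logarithm. The lower bounds rest on a dimension-free inequality that controls total variation by cumulants.

## 1. Introduction

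### Previous results

The problem of separating long memory from non-stationarity goes back to Künsch [13]. Random level shifts can reproduce the second-order behaviour of long memory (Parke [16], Diebold and Inoue [7]). The closest results on discrimination are the following.

- **Finitely many breaks.** Berkes, Horváth, Kokoszka and Shao [3] and Baek and Pipiras [1] test changes in the mean against stationary long memory. Iacone, Nielsen and Taylor [9] allow finitely many breaks under both hypotheses. McCloskey and Perron [15] give estimators that are robust to occasional shifts.
- **Smooth non-stationarity.** Dette, Preuß and Sen [6] test short against long memory when the mean, the dynamics and the memory parameter all vary smoothly. Their simulations show that one jump in the mean can distort the level. Bai and Wu [2] allow nonlinear locally stationary errors and a $C^3$ trend, with local power at order $1/\log n$.
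- **Optimality.** For stationary series with a spectral density of smoothness $\beta$, the minimax rate for estimating the memory parameter is $n^{-\beta/(2\beta+1)}$ (Giraitis, Robinson and Samarov [8]).

To my knowledge, no minimax boundary that accounts for the non-stationarity was known. In particular, it was not known how many breaks a test can tolerate, or how many suffice to imitate long memory in distribution.

### The model

Let $Z_t$ be i.i.d. $N(0,1)$, let $\mathsf B$ be the backshift operator, and put $\xi_t(d)=(1-\mathsf B)^{-d}Z_t$. We observe
$$X_t=\mu_t+Y_t,\qquad Y_t=\sum_{j\ge0}a_{t,j}\,\xi_{t-j}(d_t),\qquad t=1,\dots,n .$$
Fix $\beta>0$, $L\ge2$, $D,\alpha\in(0,\frac12)$ and $\eta\in(0,1)$. The integer $K\in[0,n^{1-\eta}]$ and the number $R\in[0,L]$ may depend on $n$. We assume:

- **(A1)** $|a_{t,j}|\le L(1+j)^{-1-\beta}$ and $\sigma_t:=\sum_j a_{t,j}\ge 1/L$.
- **(A2)** $0\le d_t\le D$ and $|d_t-d_s|\le L|t-s|/n$.
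- **(A3)** $\mu=p+g$, where $p$ is piecewise constant with at most $K$ jumps and $\sum_{t\le n-h}(g_{t+h}-g_t)^2\le R^2n(h/n)^{2\alpha}$ for $1\le h<n$.

This is the time-varying fractional structure of [6], without their $O(1/n)$ perturbation of the coefficients. We require no regularity of $a_{t,j}$ in $t$, and no bound on the sizes or spacings of the jumps. The trends $g$ include Hölder trends and bounded monotone trends.

As in [6], put $F=n^{-1}\sum_t d_t$ and test
$$H_0:F=0\qquad\text{against}\qquad H_1:F\ge\delta .$$
Let $\mathcal R(\delta)$ be the infimum, over possibly randomized tests, of the sum of the two worst-case error probabilities. Tests may depend on the parameters defining the hypotheses.

### Results

Put
$$r_0=n^{-\frac{\beta}{2\beta+1}},\qquad \Lambda=\log(e+Kr_0),\qquad r_1=\Big(\frac{K}{n\Lambda}\Big)^{\frac{\beta}{\beta+1}},\qquad r_2=\Big(\frac{R^2}{n^{2\alpha}}\Big)^{\frac{\beta}{\beta+1+2\alpha}} .$$

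**Theorem 1.** Let $r=\max(r_0,r_1,r_2)$. For every $\varepsilon>0$ there are $c,C>0$ such that, for all large $n$ and uniformly in $K$ and $R$,
$$\mathcal R(Cr)\le\varepsilon,\qquad \mathcal R(cr)\ge1-\varepsilon .$$

The lower bound uses only stationary noise, so arbitrary time variation of the dynamics does not affect the rate. Breaks leave the stationary rate $r_0$ intact if and only if $K=O(n^{\beta/(2\beta+1)})$. A trend with $R\asymp1$ does so if and only if $\alpha\ge(\beta+1)/(4\beta)$. It also follows that no estimator of $F$ has error $o_P(r)$ uniformly over the model.

The classical formulation of [3] allows breaks only under the null. Take $a_{t,j}=a_j$. Let $\mathcal R^\circ(\delta)$ be the minimax risk for testing "$d_t\equiv0$ and $\mu$ has at most $K$ jumps" against "$d_t\equiv d\in[\delta,D]$ and $\mu$ is constant". Put
$$r^\circ=\begin{cases}r_0,&K\le n^{\beta/(2\beta+1)},\\[2pt] (K^2/n^3)^{\beta/(4\beta+3)},& n^{\beta/(2\beta+1)}<K\le n^{4\beta/(4\beta+1)},\\[2pt] (K^{11}/n^{12})^{\beta/(4\beta+12)},& K>n^{4\beta/(4\beta+1)}.\end{cases}$$
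This is also the maximum of the three expressions.

**Theorem 2.** For every $\varepsilon>0$ there are $c,C>0$ such that the following holds for all large $n$, uniformly in $K$. In the first two regimes,
$$\mathcal R^\circ(Cr^\circ)\le\varepsilon,\qquad \mathcal R^\circ(cr^\circ)\ge1-\varepsilon.$$
In the third regime,
$$\mathcal R^\circ(Cr^\circ\log^2n)\le\varepsilon,\qquad \mathcal R^\circ\big(r^\circ(\log n)^{-\beta-7}\big)\ge1-\varepsilon.$$

Our basic statistic is elementary. Call an integer $\ell=\ell_n$ *admissible* if $\ell\to\infty$ and $\ell\le n^{1-c}$ for a fixed $c>0$. Let $M\ge8$ be a large integer constant, chosen in Lemma 2. Divide the sample into $m=\lfloor n/(M\ell)\rfloor$ consecutive *cells*, each made of $M$ blocks of length $\ell$. In cell $j$, let $I_1,I_2,I_3,I_4$ be blocks number $1,3,M-3,M-1$, and let $S_i=\ell^{-1/2}\sum_{t\in I_i}X_t$. Define
$$A_j=S_1-S_4,\qquad B_j=S_2-S_3,\qquad T=\frac1m\sum_{j=1}^m\operatorname{sgn}(A_jB_j).$$

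**Theorem 3.** Let $\ell$ be admissible and $\Theta=\ell^{-\beta}+K\ell/n+R^2\ell(\ell/n)^{2\alpha}$.

(a) For every $\varepsilon>0$ there are $C_1,C_2$ such that rejecting when $T>C_1(\Theta+m^{-1/2})$ has, for large $n$, total error at most $\varepsilon$ against $F\ge C_2(\Theta+m^{-1/2})$.

(b) If $\sqrt m\,\Theta\to0$, then $\sqrt m\,T\Rightarrow N(0,1)$ uniformly over $H_0$, and $\sqrt m\,T\to\infty$ in probability whenever $\sqrt m\,F\to\infty$.

(c) The normal limit also holds for any process whose absolute regularity coefficient at lag $\ell$ is $o(1/m)$, provided the block sums have continuous laws and $\sum_j\Delta_j^2=o(\sqrt m)$. Here $\Delta_j$ is the largest Kolmogorov distance between the laws of $S_1,\dots,S_4$ in cell $j$.

This test estimates neither the breaks, the trend nor a variance. Theorem 3 does not need $K\le n^{1-\eta}$, so fixed alternatives are detectable whenever $K=o(n)$. Part (c) needs no moments and no linearity. All our power statements concern the Gaussian model.

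### Ideas used from elsewhere

Characteristic functions give a logarithmic gain when estimating a variance from independent data with sparse mean shifts [4, 5, 12]. Section 4 adapts that idea. Imitating a Gaussian component by jumps appears in Jacod and Reiß [10]; see also [14]. Writing fractional noise as a superposition of rectangles is the idea behind Parke's model [16]. The term $r_2$ is analogous to the effect of a rough mean on variance estimation [17].

Throughout, $n$ is large, and $c,C$ are positive constants depending only on the fixed parameters and $\varepsilon$. We write $\beta'=\min(\beta,1)/2$ and $d^*=\max_t d_t$. By (A2), $d_t\ge d^*/2$ for at least $nd^*/(2L)$ indices, so
$$(d^*)^2\le 4LF.\tag{1}$$

## 2. Second-order estimates

**Lemma 1.** We have $\operatorname{Var}Y_t\le C$. If $h=t-s\ge1$ and $x=d_s+d_t$, then
$$\operatorname{Cov}(Y_s,Y_t)=\theta_{s,t}\,d_t\,h^{x-1}+O\big(h^{-1-\beta}+x\,h^{x-1-\beta'}\big),\qquad c\le\theta_{s,t}\le C .$$

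*Proof.* The variance bound follows from Minkowski's inequality. Let $\gamma(i)=\operatorname{Cov}(\xi_0(d_s),\xi_i(d_t))$. Gauss's hypergeometric sum gives, for $i\ge1$,
$$\gamma(i)=\frac{\sin \pi d_t}{\pi}\,\Gamma(1-x)\,\frac{\Gamma(i+d_t)}{\Gamma(i+1-d_s)}\asymp d_t\,i^{x-1},\qquad \frac{\gamma(i+1)}{\gamma(i)}=\frac{i+d_t}{i+1-d_s},\tag{2}$$
the ratio being taken when $d_t>0$. For negative lags, exchange $d_s$ and $d_t$. Also $\gamma(0)\le C$.

Now $\operatorname{Cov}(Y_s,Y_t)=\sum_k b_k\gamma(h+k)$, where $b_k=\sum_{i-j=k}a_{s,i}a_{t,j}$. These coefficients satisfy $|b_k|\le C(1+|k|)^{-1-\beta}$ and $\sum_k b_k=\sigma_s\sigma_t\asymp1$. It remains to bound $\sum_k|b_k|\,|\gamma(h+k)-\gamma(h)|$.

For $|k|\le h/2$, (2) gives $|\gamma(h+k)-\gamma(h)|\le Cxh^{x-2}|k|$. These terms contribute $O(xh^{x-1-\beta'})$. For $|k|>h/2$, bound the two values of $\gamma$ separately. The value $\gamma(0)$ contributes $O(h^{-1-\beta})$. The values with $1\le|h+k|\le h$ contribute $O(xh^{x-1-\beta}(1+\log h))$. Everything else contributes $O(xh^{x-1-\beta})$. ∎

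Let $\delta_j$ be the average of $d_t$ over cell $j$, and put $\rho=\ell^{-\beta}+1/m$. Within the cell, $d_t=\delta_j+O(1/m)$. Moreover, $n^{1/m}\to1$ and $m^{-1}\sum_j\delta_j=F+O(1/m)$.

**Lemma 2.** If $M$ is large enough and $\ell$ is admissible, the vectors $V_j=\ell^{-\delta_j}(A_j,B_j)$ have the following properties.

(a) The eigenvalues of $\operatorname{Cov}V_j$ lie in $[c,C]$.

(b) $c\delta_j-C\rho\le\ell^{-2\delta_j}\operatorname{Cov}(A_j,B_j)\le C(\delta_j+\rho)$.

(c) For $j\ne k$, $\|\operatorname{Cov}(V_j,V_k)\|\le C\big(\ell^{-\beta}|j-k|^{-1-\beta}+d^*|j-k|^{2d^*-1}\big)$.

*Proof.* Part (c) follows by summing Lemma 1 over pairs at distance $\asymp|j-k|\ell$.

For (b), let $C_{ii'}=\ell^{-2\delta_j}\operatorname{Cov}(S_i,S_{i'})$. The quantity to bound is $C_{12}+C_{34}-C_{13}-C_{24}$. By Lemma 1, up to errors $O(\rho+\delta_j\ell^{-\beta'})$, the first two terms are $\asymp\delta_j$ and the last two are $O(\delta_jM^{2D-1})$. The constants do not depend on $M$, so (b) holds for large $M$.

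The upper bound in (a) follows from Lemma 1 and the inequality $\sum_{h\le H}xh^{x-1}\le H^x$ for $0\le x\le1$.

For the lower bound, put $W_i=\ell^{-1/2}\sum_{t\in I_i}Z_t$. The partial sums of the coefficients of $(1-\mathsf B)^{-d}$ are $\Psi_u=\prod_{v=1}^u(1+d/v)\asymp(1+u)^d$. They satisfy $|\Psi_{u-k}/\Psi_u-1|\le k/(u+1)$ for $0\le k\le u$. If $t$ is the $(u+1)$-th point of $I_i$, then, with $d=d_t$,
$$\sqrt\ell\operatorname{Cov}(Y_t,W_i)=\sum_{k\le u}a_{t,k}\Psi_{u-k}=\Psi_u\big(\sigma_t+O((1+u)^{-\beta'})\big).$$
Hence $\operatorname{Cov}(S_i,W_i)\ge c\ell^{\delta_j}$. By causality, $W_i$ is independent of $S_{i'}$ for $i'<i$. Cauchy–Schwarz against $W_3$ gives $\operatorname{Var}B_j\ge c\ell^{2\delta_j}$. Against $W_4$ it gives $\operatorname{Var}(A_j-yB_j)\ge c\ell^{2\delta_j}$ for every real $y$. Thus $\det\operatorname{Cov}V_j\ge c$, which proves (a). ∎

We also use two standard maximal-correlation inequalities.

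**Lemma 3.** Let $V=(V_1,\dots,V_m)$ consist of jointly Gaussian vectors with $\operatorname{Cov}V_j\succeq I$, and let $f_j=f_j(V_j)\in L^2$. Then
$$\operatorname{Var}\sum_jf_j\le\|\operatorname{Cov}V\|_{\rm op}\sum_j\operatorname{Var}f_j,\qquad |\operatorname{Cov}(f_1,f_2)|\le\|\operatorname{Cov}(V_1,V_2)\|_{\rm op}\|f_1\|_2\|f_2\|_2 .$$

*Proof.* Let $P_j$ be the projection onto the span of the centred coordinates of $V_j$. Then $\|\sum_jP_j\|\le\|\operatorname{Cov}V\|_{\rm op}$ and $\|P_1P_2\|\le\|\operatorname{Cov}(V_1,V_2)\|_{\rm op}$. On the $k$-th Wiener chaos, $k\ge1$, conditional expectation given $V_j$ acts as $P_j^{\otimes k}$ [11, Ch. 4]. We have $\sum_jP_j^{\otimes k}\preceq(\sum_jP_j)\otimes I$ and $\|(P_1P_2)^{\otimes k}\|\le\|P_1P_2\|$. This gives both inequalities on each chaos. Sum over $k$. ∎

## 3. The sign test

Let $N_j$ be the number of jumps of $p$ inside cell $j$. Let $q_j=\sum_t(g_t-\bar g_j)^2$, where the sum and the average $\bar g_j$ are over that cell. Since $q_j=(M\ell)^{-1}\sum_{s<t}(g_t-g_s)^2$, (A3) gives
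$$\sum_jN_j\le K,\qquad \frac1m\sum_jq_j\le CR^2\ell(\ell/n)^{2\alpha}.\tag{3}$$
Put
$$\tau=\frac1m\sum_j\min\{1,(EA_j)^2+(EB_j)^2\}.$$
If $N_j=0$, Bessel's inequality gives $(EA_j)^2+(EB_j)^2\le2q_j$. Hence $\tau\le C\Theta$.

**Lemma 4.** Under $H_0$, $|ET|\le C(\rho+\tau)$. In general,
$$ET\ge cF-C(\rho+\tau),\qquad \operatorname{sd}(T)\le Cm^{-1/2}+o(1)F .$$

*Proof.* Consider a Gaussian pair with unit variances, means $a,b$ and correlation $\varrho$. By Plackett's identity, the expected sign of its product is
$$(2\Phi(a)-1)(2\Phi(b)-1)+4\int_0^\varrho\varphi_u(a,b)\,du,$$
where $\varphi_u$ is the standard bivariate normal density with correlation $u$. For $|\varrho|\le1-c$ this equals $\frac2\pi\arcsin\varrho+O(\min\{1,a^2+b^2\})$. Lemma 2(a,b) now gives both statements about $ET$.

By Lemma 2(a,c), the covariance matrix of $(V_1,\dots,V_m)$ has absolute row sums at most $Cm^{2d^*}$. Lemma 3 gives $\operatorname{Var}T\le Cm^{2d^*-1}$. If $d^*\le1/\log m$, this is $O(1/m)$. Otherwise $F\ge c/\log^2m$ by (1), and $\operatorname{sd}(T)\le Cm^{D-1/2}=o(F)$. ∎

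*Proof of Theorem 3.* Part (a) and the power statement in (b) follow from Lemma 4 and Chebyshev's inequality.

Under $H_0$, Lemma 2 shows that the correlation matrix of $(A_j,B_j)_{j\le m}$ differs from the identity by $O(\sqrt m\rho)=o(1)$ in Frobenius norm. By the Gaussian Kullback–Leibler formula and Pinsker's inequality, these $2m$ variables are within $o(1)$ in total variation of independent variables with the same marginals. For the independent variables, $\sum_j|E\operatorname{sgn}(A_jB_j)|\le Cm\tau=o(\sqrt m)$. Lindeberg's theorem proves (b).

For (c), the $4m$ blocks are separated by gaps of length at least $\ell$. Their sums are therefore within $o(1)$ in total variation of independent ones. For independent sums, $|E\operatorname{sgn}A_j|$ and $|E\operatorname{sgn}B_j|$ are at most $2\Delta_j$, and Lindeberg's theorem applies again. ∎

## 4. The upper bound in Theorem 1

Take $\ell=k^2\asymp r^{-1/\beta}$ with $k$ even. Since $r_0\le r\le n^{-c}$, this $\ell$ is admissible and $k\ge n^c$. The definition of $r$ gives
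$$\ell^{-\beta}+m^{-1/2}+R^2\ell(\ell/n)^{2\alpha}\le Cr,\qquad K/m\le C\Lambda r.\tag{4}$$
So the sign test detects $F\ge C\Lambda r$. It remains to build a second test for $Cr\le F\le C'r\log n$; we reject when either test does. By (1), we may assume $d^*\le n^{-c}$.

**The statistic.** Add independent $N(0,1)$ noise to each observation. This leaves $EA_j$, $EB_j$ and $c_j:=\operatorname{Cov}(A_j,B_j)$ unchanged. By Lemma 1, the covariance matrix $\Sigma$ of the new data satisfies
$$I\preceq\Sigma\preceq C_0I,\qquad |\Sigma_{st}|\le C\big(h^{-1-\beta}+(d_s+d_t)/h\big),\quad h=|s-t|\ge1.\tag{5}$$

Let $W$ be $A_j$ or $B_j$, and let $v=\operatorname{Var}W\le2C_0$. Split the two blocks defining $W$ into $2k$ pieces of length $k$. For piece $i$, let $H_i$ be the sum over its first half minus the sum over its second half, divided by $\sqrt k$. Put
$$\hat v=\min\Big\{2C_0,\ \frac1k\sum_{i=1}^{2k}\min(H_i^2,\sqrt k)\Big\},\qquad \phi_W=e^{\omega^2\hat v/2}\sin\omega W,\qquad \phi^0_W=e^{\omega^2v/2}\sin\omega W,$$
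with $\omega$ chosen below. The statistic is
$$T'=\frac1{m\omega^2}\sum_j\phi_{A_j}\phi_{B_j}.$$

**Step 1: the variance estimate.** Call cell $j$ *light* if $N_j+q_j\le k^{1/4}$. We claim that $\|\hat v-v\|_2\le n^{-\zeta}$ in light cells, for a constant $\zeta>0$.

Suppose first that the mean is constant. The expansions of $v$ and $k^{-1}\sum_i\operatorname{Var}H_i$ in the entries $\Sigma_{st}/\ell$ agree for pairs $s,t$ in the same half-piece. At distance $h$ there are at most $C\ell\min(1,h/k)$ other pairs. By (5), the two quantities differ by $O(k^{-\beta'}+d^*\log n)$. Truncation at $\sqrt k$ adds a bias $O(k^{-1/2})$, because $EH_i^4\le C$. The standard deviation is $O(k^{-1/2})$ by Lemma 3. Capping at $2C_0\ge v$ only reduces the error.

Now add the mean. Pieces containing a jump change $\hat v$ by at most $N_j/\sqrt k$. The other pieces satisfy $\sum(EH_i)^2\le q_j$. The map $y\mapsto\min(y^2,\sqrt k)$ is $2k^{1/4}$-Lipschitz, so they change $\hat v$ by at most $Ck^{-1/4}\sqrt{q_j}$. This proves the claim.

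**Step 2: the frequency.** Let $Q=nr^{2+1/\beta}\in[1,n]$. Direct computation gives
$$nr_1^{2+1/\beta}=(Kr_0/\Lambda)^{(2\beta+1)/(\beta+1)}.\tag{6}$$
Hence $Q\ge\max(1,Kr_0/\Lambda)$, and so $\log(eQ)\ge c\Lambda$. Put $\omega^2=\theta\log(eQ)$ and $\mathcal E=e^{C_0\omega^2}$, so that $|\phi_W|,|\phi_W^0|\le\mathcal E$. For a small enough constant $\theta>0$,
$$\omega^2\ge c\Lambda,\qquad \mathcal E^2\le\min(2\sqrt Q,\,k^{1/4}),\qquad \iota:=\omega^2\mathcal E^2n^{-\zeta}\to0.\tag{7}$$
Also $\omega^2|c_j|\le1$ by Lemma 2(b). In light cells, Step 1 gives $\|\phi_W-\phi^0_W\|_2\le\iota/\mathcal E$.

**Step 3: the expectation.** We show that, for every cell,
$$\big|E\phi_{A_j}\phi_{B_j}-\sinh(\omega^2c_j)\big|\le C\big(N_j+\omega^2q_j+\iota(\delta_j+\rho)\big).\tag{8}$$
If the cell is not light, this follows from $\mathcal E^2\le k^{1/4}\le N_j+q_j$.

Suppose it is light, and write $A=A_j$, $B=B_j$, $a=EA$, $b=EB$. The Gaussian characteristic function gives $E\phi^0_A=\sin\omega a$, $E\phi^0_B=\sin\omega b$ and
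$$\operatorname{Cov}(\phi^0_A,\phi^0_B)=\sinh(\omega^2c_j)\cos\omega a\cos\omega b+(\cosh(\omega^2c_j)-1)\sin\omega a\sin\omega b.\tag{9}$$
By (5), the cross-covariance matrix of the data on $I_1\cup I_4$ and on $I_2\cup I_3$ has norm at most $C(\delta_j+\rho)$. The second inequality of Lemma 3 therefore gives
$$E\phi_A\phi_B=E\phi_A\,E\phi_B+\operatorname{Cov}(\phi^0_A,\phi^0_B)+O(\iota(\delta_j+\rho)).$$
The first two terms on the right are $O(1)$. This proves (8) if $N_j\ge1$ or $q_j>1$.

Finally, let $N_j=0$ and $q_j\le1$. Then $a^2+b^2\le2q_j$, so (9) equals $\sinh(\omega^2c_j)+O(\omega^2q_j)$. The function $\phi_W-\phi^0_W$ is odd in the data and invariant under adding a constant. Its expectation thus vanishes if $\mu$ is replaced by its average over the cell. Since $\Sigma\succeq I$, the $\chi^2$-divergence of the actual law on the cell from that law is at most $e^{q_j}-1\le2q_j$. Cauchy–Schwarz gives $|E(\phi_W-\phi^0_W)|\le\iota\sqrt{2q_j}$. Hence $|E\phi_A\,E\phi_B|\le C\omega^2q_j$, and (8) follows.

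**Step 4: conclusion.** Sum (8) and use (3), (4), (7) and Lemma 2(b). The jumps now contribute only $CK/(m\omega^2)\le Cr$. We obtain $|ET'|\le Cr$ under $H_0$, and $ET'\ge cF-Cr$ under the alternatives considered. By Lemma 3 and (5),
$$\operatorname{sd}(T')\le C\mathcal E^2/\sqrt m\le C\sqrt{Q/m}\le Cr .$$
Reject when $T'$ exceeds a large multiple of $r$, and apply Chebyshev's inequality. ∎

## 5. The lower bound in Theorem 1

### Two tools

Write $\kappa_k(U)$ for the $k$-th cumulant tensor of a random vector $U$. Tensors carry the Frobenius norm.

**Lemma 5 (cumulant comparison).** Let each of $U_0,U_1$ be the sum of a Gaussian vector and an independent compound Poisson vector with finitely supported Lévy measure. Let $Y^0$ be an independent Gaussian vector with covariance $\succeq I/4$. Then, in any dimension,
$$\operatorname{TV}(Y^0+U_0,\,Y^0+U_1)^2\le\sum_{k\ge1}\frac{4^k}{k!}\,\|\kappa_k(U_1)-\kappa_k(U_0)\|^2 .$$

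*Proof.* Assume the right side is finite. Write $Y^0$ as $Z/2$ plus an independent Gaussian vector, where $Z$ has the standard normal density $\varphi$. It suffices to compare the densities $p_0,p_1$ of $Z+2U_0$ and $Z+2U_1$.

Let $e^{\psi_0},e^{\psi_1}$ be the characteristic functions of $2U_0,2U_1$, and let $\mathrm{He}_k$ be the Hermite tensors. Put
$$H=\sum_{k\ge1}\frac{2^k}{k!}\big\langle\kappa_k(U_1)-\kappa_k(U_0),\,\mathrm{He}_k\big\rangle .$$
By orthogonality, $\|H\|^2_{L^2(\varphi)}$ is the right side of the claim. The Fourier transform of $\mathrm{He}_k\varphi$ is $(iz)^{\otimes k}e^{-|z|^2/2}$. Since $\psi_0,\psi_1$ are entire, that of $H\varphi$ is $(\psi_1-\psi_0)e^{-|z|^2/2}$.

By infinite divisibility, $e^{(1-u)\psi_0+u\psi_1}$ is the characteristic function of a probability law $Q_u$ for $0\le u\le1$. Comparing Fourier transforms gives
$$p_1-p_0=\int_0^1(H\varphi)*Q_u\,du .$$
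Therefore $\|p_1-p_0\|_1\le\|H\varphi\|_1\le\|H\|_{L^2(\varphi)}$. ∎

For sequences on $\mathbb Z$, put $\|x\|_\beta=\sup_h(1+|h|)^{1+\beta}|x_h|$ and $\mathbf e_h=1\{h=0\}$.

**Lemma 6.** There is $c_*>0$ such that every real symmetric sequence $\gamma^0$ with $\|\gamma^0-\mathbf e\|_\beta\le c_*$ is the autocovariance of a stationary process satisfying (A1) with $d=0$. Its covariance matrices are $\succeq I/4$.

*Proof.* We have $\|x*y\|_\beta\le C\|x\|_\beta\|y\|_\beta$. So the convolution power series $\lambda=\log\gamma^0$ converges to a symmetric sequence of norm $O(c_*)$. Let $a$ be the convolution exponential of the one-sided sequence $(\lambda_0/2,\lambda_1,\lambda_2,\dots)$. Then $a$ is one-sided, $\sum_ja_ja_{j+h}=\gamma^0_h$, and $\|a-\mathbf e\|_\beta=O(c_*)$. For small $c_*$ this gives (A1). The last claim follows from diagonal dominance. ∎

We use the standard reduction to two priors. The minimax risk is at least one minus the total variation distance between the two mixtures, minus the probabilities that the priors leave their hypotheses.

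### Splitting fractional noise

Let $d=c_1r$, where $c_1\in(0,1)$ will be small. Below, constants $C$ do not depend on $c_1$. Let $\gamma$ be the autocovariance of $\xi(d)$. Then $\gamma(0)=1+O(d)$, and $\gamma(h)\le Cd/h$ for $1\le h\le n$. For $h\ge0$,
$$\gamma(h)-\gamma(h+1)=\gamma(h)\,\frac{1-2d}{h+1-d},$$
which decreases in $h$. So the second differences $w_k=\gamma(k-1)-2\gamma(k)+\gamma(k+1)$, $k\ge1$, are nonnegative, and $\gamma(h)=\sum_{k\ge1}w_k(k-|h|)_+$.

Let $G$ be a centred stationary Gaussian process with autocovariance
$$\gamma_G(h)=\sum_{k>\ell}w_k(k-|h|)_+ .$$
This function equals $\gamma$ for $|h|\ge\ell$ and is linear on $[0,\ell]$. Moreover $\gamma_G(0)=\gamma(\ell)+\ell(\gamma(\ell)-\gamma(\ell+1))\le2\gamma(\ell)$. Hence $\|\gamma-\gamma_G-\mathbf e\|_\beta\le Cd\ell^\beta$.

Choose $\ell\asymp d^{-1/\beta}$ so that this bound is at most $c_*$. By Lemma 6, $\gamma-\gamma_G$ is the autocovariance of a null noise $Y^0$, which we take independent of $G$. Then $Y^0+G$ has exactly the law of $\xi(d)$. The covariance matrix $\Sigma_G$ of $(G_1,\dots,G_n)$ satisfies
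$$\operatorname{tr}\Sigma_G\le Cnd^{1+1/\beta},\qquad \|\Sigma_G\|_F^2\le Cnd^{2+1/\beta}.\tag{10}$$

The number $(k-|s-t|)_+$ counts the integer intervals of length $k$ containing both $s$ and $t$. Consequently
$$\Sigma_G=\sum_Iv_Ie_Ie_I^\top,\qquad e_I=1_I/\sqrt{|I|},\qquad v_I\ge0,$$
where $I$ ranges over the subintervals of $\{1,\dots,n\}$. Note that $\sum_Iv_I=\operatorname{tr}\Sigma_G$.

For a finitely supported symmetric measure $\nu$ on $\mathbb R$, let $P_\nu=\sum_I\zeta_Ie_I$. Here the $\zeta_I$ are independent compound Poisson variables with Lévy measures $v_I\nu$, independent of $Y^0$ and $G$. Each Poisson point creates at most two jumps, so
$$E\,\#\{\text{jumps of }P_\nu\}\le C\nu(\mathbb R)\,nd^{1+1/\beta}.\tag{11}$$
We have $\kappa_k(P_\nu)=(\int x^kd\nu)\sum_Iv_Ie_I^{\otimes k}$, and for $k\ge2$,
$$\Big\|\sum_Iv_Ie_I^{\otimes k}\Big\|^2=\sum_{I,I'}v_Iv_{I'}\langle e_I,e_{I'}\rangle^k\le\|\Sigma_G\|_F^2 .$$
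Given two such measures, put $\pi_k=\int x^k\,d(\nu_0-\nu_1)$. If $\pi_2=1$, then Lemma 5 and (10) yield
$$\operatorname{TV}\big(Y^0+P_{\nu_0},\ Y^0+G+P_{\nu_1}\big)^2\le Cnd^{2+1/\beta}\sum_{k\ge4}\frac{4^k\pi_k^2}{k!}.\tag{12}$$

### The three cases

**Case $r=r_0$.** Compare $Y^0$ with $Y^0+G$, both with mean zero. By Lemma 5 and (10), their distance is at most $Cc_1$.

**Case $r=r_1$.** Let $J=\lceil\Lambda\rceil$. For $1\le i\le J$ put
$$x_i=\frac{i}{4\sqrt J},\qquad \lambda_i=\prod_{j\le J,\,j\ne i}\frac{j^2}{j^2-i^2}=\frac{2(-1)^{i+1}J!^2}{(J-i)!\,(J+i)!}.$$
Then $|\lambda_i|\le2$, and Lagrange interpolation gives $\sum_i\lambda_ix_i^{2u}=1\{u=0\}$ for integers $0\le u<J$. Consider the signed measure with mass $\lambda_i/(2x_i^2)$ at each of $\pm x_i$. Let $\nu_0$ and $\nu_1$ be its positive and negative parts.

Both have total mass at most $CJ$. We have $\pi_2=1$ and $\pi_k=0$ for $3\le k\le2J$. For $k>2J$, use $|\pi_k|\le2Jx_J^{k-2}$ and $k!\ge(2J/e)^k$ to get
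$$4^k\pi_k^2/k!\le1024\,(e/8)^k\le1024\,e^{-k}.$$
By (6), $nr_1^{2+1/\beta}\le e^{2\Lambda}$. So the distance in (12) is at most $Cc_1$.

Use $P_{\nu_0}$ as the mean under the null and $P_{\nu_1}$ as the mean under the alternative. Since $nr_1^{1+1/\beta}=K/\Lambda$, (11) and Markov's inequality show that each has more than $K$ jumps with probability at most $Cc_1$.

**Case $r=r_2$.** Use $G$ itself as the trend under the null. The null mixture then has exactly the law of $\xi(d)$, and we only need to check (A3). The shape of $\gamma_G$ gives
$$E(G_{t+h}-G_t)^2\le C(d/\ell)\min(1,h/\ell).$$
The function $N(h)=\big(\sum_{t\le n-h}(G_{t+h}-G_t)^2\big)^{1/2}$ is subadditive. Expanding $h$ in base two and using $0<\alpha<1/2$, we get
$$E\max_h h^{-\alpha}N(h)\le\sum_{2^i<n}2^{-i\alpha}EN(2^i)\le C\sqrt{nd}\;\ell^{-1/2-\alpha}\le C\sqrt{c_1}\,Rn^{1/2-\alpha}.$$
So (A3) fails with probability at most $C\sqrt{c_1}$.

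In each case the alternative has $F=c_1r$. Taking $c_1$ small completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

In this section $r$ denotes $r^\circ$.

### Upper bounds

Theorem 1 supplies a test for all $d\ge n^{-c}$. We may therefore assume $d\le n^{-c}$, so that $\operatorname{Cov}X$ has bounded operator norm by Lemma 1. The new ingredient is that sparse shifts make the empirical distribution of block contrasts non-Gaussian.

**Lemma 7.** Let $V_1,\dots,V_N$ be jointly Gaussian with a common variance and a covariance matrix of bounded norm. Suppose at most $K'\le N/6$ of their means $u_i$ are nonzero. Put $\hat\varphi(\omega)=N^{-1}\sum_i\cos\omega V_i$. For a given $\omega\in(0,1]$, say that the *screen is passed* if
$$\hat\varphi(2\omega)-\hat\varphi(\omega)^4\le C_1N^{-1/2}.$$
For a suitable $C_1=C_1(\varepsilon)$, the following hold outside an event of probability $\varepsilon$.

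- If all $u_i=0$, the screen is passed.
- If the screen is passed, then $\bar x:=N^{-1}\sum_i(1-\cos\omega u_i)\le C\sqrt{K'}\,N^{-3/4}$.

*Proof.* By the Gaussian Poincaré inequality, $\hat\varphi(\omega)$ and $\hat\varphi(2\omega)$ have variance $O(1/N)$. Let $v$ be the common variance and $x_i=1-\cos\omega u_i$. Since $\cos2\omega u_i=1-4x_i+2x_i^2$,
$$E\hat\varphi(2\omega)-(E\hat\varphi(\omega))^4=e^{-2v\omega^2}\big[1-4\bar x+2\overline{x^2}-(1-\bar x)^4\big].$$
The bracket vanishes if all $u_i=0$. Otherwise, Cauchy–Schwarz gives $\overline{x^2}\ge(N/K')\bar x^2$, so the bracket is at least $2\overline{x^2}-6\bar x^2\ge(N/K')\bar x^2$. Apply Chebyshev's inequality. ∎

**First two regimes.** Here $Kr^{-1/\beta}\le n$, so we can choose $\ell\asymp r^{-1/\beta}$ with $K\le m/6$. Then $\rho+m^{-1/2}+\sqrt K\,m^{-3/4}\le Cr$.

Apply the screen to $V_j=A_j+B_j$ with $\omega=1$. Reject if it is passed and
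$$T''=\frac1m\sum_j\big[\cos(A_j-B_j)-\cos(A_j+B_j)\big]$$
exceeds a large multiple of $r$. The standard deviation of $T''$ is $O(m^{-1/2})$. The variances $v_\pm=\operatorname{Var}(A_j\pm B_j)$ are bounded and do not depend on $j$, and $v_+-v_-=4\operatorname{Cov}(A_j,B_j)$.

Under the alternative, Lemma 2(b) gives $ET''=e^{-v_-/2}-e^{-v_+/2}\ge cd-Cr$. Under the null,
$$ET''\le e^{-v_-/2}-e^{-v_+/2}(1-\bar x)\le C\rho+\bar x .$$
A null distribution either has $\bar x\le Cr$ or passes the screen with probability at most $\varepsilon$. Chebyshev's inequality completes this case, after rescaling $\varepsilon$.

**Third regime.** Here
$$r^{-1/\beta}\ge n/K,\qquad r^{1+3/\beta}(n/K)^3=K^{-1/4}.\tag{13}$$
Let $b=\lfloor n/(14K)\rfloor$. Let $V_i$ be $b^{-1/2}$ times the difference of the sums of $X$ over the $(i+1)$-th and $i$-th blocks of length $b$. There are $N\asymp K$ of these, with $N\ge12K$, and at most $2K$ have nonzero mean $u_i$.

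Accept the null unless $\max_i|V_i|\le\log n$ and the screen with $\omega=1/\log n$ is passed. An alternative passes both checks with probability at least $1-2\varepsilon$. If a null distribution passes with probability above $2\varepsilon$, then $\max_i|\omega u_i|\le2$, and Lemma 7 gives $\overline{u^2}\le CK^{-1/4}\log^2n$.

Take $\ell\asymp r^{-1/\beta}$ to be a multiple of $b$, which is possible by (13). By telescoping, $|EA_j|$ and $|EB_j|$ are at most $\sqrt{\ell/b}\,\sum|u_i|$, with the sum over the differences inside cell $j$. Cauchy–Schwarz and (13) give
$$\tau\le C(\ell/b)^3\,\overline{u^2}\le Cr\log^2n .$$
By Lemma 4, the sign test with threshold a large multiple of $r\log^2n$ completes the procedure.

### Lower bounds in the first two regimes

The first regime is the case $r=r_0$ of Section 5.

In the second regime, use the construction of Section 5 with $d=c_1r$. Put $W=(nr^{2+1/\beta})^{1/2}\ge1$. Let $\nu_1=0$, and let $\nu_0$ have mass $W/2$ at each of $\pm W^{-1/2}$. Then $\pi_2=1$ and $|\pi_k|\le1/W$ for $k\ge4$, so the distance in (12) is at most $Cc_1$. By (11), the expected number of jumps is at most $Cc_1n^{3/2}r^{2+3/(2\beta)}=Cc_1K$. Take $c_1$ small.

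### Lower bound in the third regime

Now there are enough jumps to follow a smooth Gaussian path closely. We make the tracking error look like stationary Gaussian noise that is independent of the path. Put
$$d=r(\log n)^{-\beta-7},\quad \ell=\lceil r^{-1/\beta}\rceil,\quad b=\Big\lceil\frac nK\log n\Big\rceil,\quad \vartheta=K^{-1/4}(\log n)^{-\beta-1},\quad \Delta=\sqrt{\vartheta/b}.$$
From (13) and $K>n^{4\beta/(4\beta+1)}$ we get
$$d\ell^\beta\log n\to0,\qquad \vartheta b^\beta\to0,\qquad \vartheta^4n/b\to0,\qquad d(b/\ell)^3\log^2n=o(\vartheta).\tag{14}$$

**The path.** The spectral density of $\xi(d)$, with respect to $d\lambda/2\pi$, is $f(\lambda)=|2\sin(\lambda/2)|^{-2d}$. Let $\chi:\mathbb R\to[0,1]$ be smooth and even, supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. Let $G$ now be the centred Gaussian process with spectral density $(f(\lambda)-1)\chi(\ell\lambda)\ge0$, and let $\gamma_G$ be its autocovariance.

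For $1/(2\ell)\le|\lambda|\le\pi$ we have $|f-1|\le Cd\log n$ and $|f^{(i)}|\le C_id|\lambda|^{-i}$ for $i\ge1$. So the $i$-th derivative of $(f-1)(1-\chi(\ell\,\cdot))$ has $L^1$ norm at most $C_id\ell^{i-1}\log n$. Integrate by parts once for lags $1\le|h|\le\ell$, and $\lceil1+\beta\rceil$ times for larger lags. This gives
$$\|\gamma-\gamma_G-\mathbf e\|_\beta\le Cd\ell^\beta\log n\to0.\tag{15}$$

The increments $\dot G_t=G_t-G_{t-1}$ have variance at most $Cd\ell^{-3}\log n$. By (14) and a Gaussian tail bound, $\max_t|\dot G_t|=o(\Delta/b)$ on an event of probability tending to one. Condition on a path in this event.

Extend the observation window to $\{0,\dots,n'\}$, where $n'\le2n$ is a multiple of $b$. Let $G^{\rm lin}$ interpolate $G$ linearly between multiples of $b$. On each resulting segment use local coordinates $0,\dots,b$, and call an interval *interior* if it lies in $\{1,\dots,b-1\}$.

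**Replacing $G^{\rm lin}$ by steps.** On each segment put
$$x_1=x_2=\frac{G_b-G_0}{2-2^{1/3}},\qquad x_3=-2^{1/3}x_1,$$
and choose $x_4=-x_5\ge0$ so that $\sum x_i^2=\Delta^2$. This is possible because $G_b-G_0=o(\Delta)$. Then $\sum x_i=G_b-G_0$ and $\sum x_i^3=0$. With $U_i$ uniform on $\{1,\dots,b\}$, independently over $i$ and over segments, define
$$V(t)=\sum_{i=1}^5x_i\big(1\{t\ge U_i\}-t/b\big).$$
The function $G^{\rm lin}+V$ is piecewise constant, with at most five jumps per segment. On a segment, $V$ vanishes at the endpoints, has zero first and third moment tensors, and satisfies $|V|^2\le5\vartheta$. Its covariance at $s\le t$ is
$$\Delta^2\,\frac{s(b-t)}{b^2}=\frac{\Delta^2}{b^2}\sum_{I\text{ interior}}1_I(s)1_I(t).\tag{16}$$

Let $V'$ be centred Gaussian with this covariance. Then $E|V'|^2\le\vartheta$ and $E|V'|^k\le(k\vartheta)^{k/2}$ on each segment. Let $p_0,p_1$ be the densities of $Z+2V$ and $Z+2V'$ on the interior of one segment, where $Z$ has the standard normal density $\varphi$. Since $p_1\ge e^{-2\vartheta}\varphi\ge\varphi/2$, the Hermite expansion gives
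$$\chi^2(p_0,p_1)\le2\int\frac{(p_0-p_1)^2}{\varphi}=2\sum_{k\ge4}\frac{4^k}{k!}\big\|EV^{\otimes k}-EV'^{\otimes k}\big\|^2\le C\vartheta^4 .$$
The Kullback–Leibler divergence over all segments is $O(\vartheta^4n/b)\to0$. So, in the presence of independent Gaussian noise with covariance $\succeq I/4$, replacing $V$ by $V'$ costs $o(1)$ in total variation.

**Replacing $G-G^{\rm lin}$ by steps.** For an interior interval $I=\{s,\dots,t-1\}$ put $c_I=(\dot G_s-\dot G_t)/b=o(\Delta/b^2)$. Summing over $s\le u<t$ at each point $u$ shows that
$$G-G^{\rm lin}=\sum_{I\text{ interior}}c_I1_I.$$

Let $P=\sum_I\zeta_I1_I$, summed over all integer intervals of length less than $b$ that meet the window. The $\zeta_I$ are independent compound Poisson variables, independent of $V$ given $G$, with these Lévy measures:

- For interior $I$, mass $\frac1{10b^2}\pm\frac{2c_I}{3\Delta}$ at $\pm\Delta$, and mass $\frac1{10b^2}\mp\frac{c_I}{12\Delta}$ at $\pm2\Delta$. These masses are positive. The first three cumulants are $(c_I,\Delta^2/b^2,0)$.
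- For other $I$, mass $\frac1{5b^2}$ at each of $\pm\Delta,\pm2\Delta$. The first three cumulants are $(0,2\Delta^2/b^2,0)$.

There are $O(nb^3)$ overlapping pairs of intervals, so $\|\kappa_k(P)\|^2\le C(n/b)(4\vartheta)^k$ for $k\ge4$. By Lemma 5 and (14), replacing $P$ by a Gaussian vector with the same mean and covariance also costs $o(1)$.

**Conclusion.** Put $\mu=G^{\rm lin}+V+P$, and put $\mu=0$ off the event for $G$. The expected number of jumps is $O(n/b)=o(K)$. Given $G$ in the event, the mean of $\mu$ is $G$. By (16), its covariance is the stationary sequence
$$\gamma_1(h)=\frac{2\Delta^2}{b^2}\sum_{k<b}(k-|h|)_+ ,$$
which does not depend on $G$. Moreover $\|\gamma_1\|_\beta\le\vartheta b^\beta\to0$.

By (15) and Lemma 6, there is a null noise $Y^0$ with autocovariance $\gamma-\gamma_G-\gamma_1$. Take it independent of $(G,\mu)$. The two replacements show that $Y^0+\mu$ is within $o(1)$ in total variation of a centred Gaussian vector with autocovariance
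$$(\gamma-\gamma_G-\gamma_1)+\gamma_G+\gamma_1=\gamma .$$
This is the law of $\xi(d)$, which completes the proof of Theorem 2. ∎
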